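# Simple Proofs for Soft Subdivision Planning with Complex Planar Robots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Chiang and Yap showed that a rigid planar $m$-gon robot has soft collision predicates whose cost is linear in $m$. Their result rests on two theorems. Every triangulation of an $n$-gon refines into at most $4n-6$ "nice" triangles, and this is tight. The set swept by a rotating nice triangle splits into a triangle, a sector and a truncated strip.

We give short, self-contained proofs of both theorems. The first follows from a fan at a closest point and one angle sum, which also give the smallest refinement of every triangulation. The second follows by replacing a rotation with a slide and a turn. We also prove the linear bound directly, without nice triangles.

## 1. Introduction

A path planner receives a start, a goal and a polygonal obstacle set $\Omega$. It must return a collision-free path for a fixed robot $R_0$, or report NO-PATH. The *resolution-exact* planners of Wang, Chiang and Yap [7] always halt, and their answer is guaranteed up to a constant factor in a given resolution. They subdivide configuration space and classify the boxes with a *soft predicate*. The main task for each new robot is to design this predicate.

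Zhou, Chiang and Yap [11] did so for all rigid polygons. They cut the robot into triangles that are *nice* relative to the rotation center $O$. Their Theorem 8 bounds the number of triangles, and their Theorem 6 describes the set that each one sweeps. Together these make the cost linear in the number of sides.

**What is New in This Paper.** We reprove both theorems, using only the definitions from [11]. In generic position our pieces are the same as theirs, but the arguments are different.

- *Partition* (Theorem B; Theorem 8 of [11]). The original proof has one lemma for the triangle containing $O$ and another for the rest. The latter checks the niceness inequalities piece by piece in a worst-case position. We use one construction for all positions, with no inequalities to check. A single angle sum counts the pieces and proves the lower bound.
- *Swept sets* (Theorem A; Theorem 6 of [11]). We follow what happens on each circle about $O$. The strip and the sector arise from the two stages of a motion. A general remark about boundaries replaces the special hexagon used to expand the strip, at the price of a larger constant.
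- *Linear cost* (Theorem C). The collision test that the two theorems were designed for can be evaluated directly from the vertices and sides of the robot.

The three proofs can be read separately, apart from two elementary shared lemmas (Lemmas 1 and 3).

**Previous Related Work.** Zhu and Latombe [12] gave an early planner based on classifying boxes. The Soft Subdivision Search framework is developed in [7, 8] and applied to spatial robots in [3, 10]. We know of no proofs of the two theorems other than those in [11].

Our tools are classical. Dissecting a polytope at the closest points of its faces is due to Rogers [5]. Our monotone segments are a case of the radially monotone paths of O'Rourke [4]. Angle sums are a standard way to count the triangles of a partition; see da Fonseca [2]. Reducing a first collision to contacts between boundary features goes back at least to Boyse [1]; see also Schömer and Thiel [6]. Zhang, Kim and Manocha [9] certify blocked boxes by comparing penetration depth with a motion bound, as we do in Section 3.3.

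**Overview of the Paper.** Section 2 fixes the terminology, Section 3 states the results, and Section 4 concludes. The proofs are in the appendix.

## 2. Review: Soft Predicates and Basic Shapes

For $X\subseteq\mathbb R^2$, let $X[\theta]$ be $X$ rotated counter-clockwise by $\theta$ about the origin $O$. Let $X[\alpha,\beta]$ be the union of the $X[\theta]$ for $\alpha\le\theta\le\beta$. We write $\mathrm{Sep}(X,Y)$ for the distance between two sets. The **$s$-expansion** $X^s$ is the Minkowski sum of $X$ with the closed disc of radius $s$ about $O$.

- **Configurations.** The *footprint* of the robot at $p=(x,\theta)$ is $x+R_0[\theta]$. The obstacle set $\Omega$ is the closure of its interior, and its corners and edges are its *features*. A configuration is FREE if its footprint misses $\Omega$, MIXED if it is on the boundary of the set of FREE configurations, and STUCK otherwise. A box is FREE or STUCK if all its configurations are, and MIXED otherwise.
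- **Soft predicates.** A box predicate is *conservative* if its FREE and STUCK answers are always correct. It *converges at $p$* if, along any sequence of boxes shrinking to $p$, it eventually returns the class of $p$. Softness means these two properties. The predicate is *$\sigma$-effective* if, for every FREE box $B$, it answers FREE on the concentric box $B/\sigma$.
- **Basic shapes.** A set is *$1$-basic of size $k$* if it is the intersection of $k$ half-planes, discs or complements of discs, all taken closed. A *basic representation* writes a set as a finite union of $1$-basic shapes. Its size is the sum of their sizes. A representation of size $O(1)$ can be tested against a segment in $O(1)$ real operations, by solving linear and quadratic equations along the segment.

A **sector** is the intersection of a convex wedge with a disc containing its apex; it has size 3. A **truncated strip** is a set which, in suitable Cartesian coordinates centered at $O$, has the form
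$$\{(x,y):\ x\ge0,\ \ y_0\le y\le y_1,\ \ \rho^2\le x^2+y^2\le R^2\},\qquad -\rho\le y_0\le y_1\le\rho .$$
It has size 5, and it may degenerate to a segment.

## 3. Complex Robots and Nice Triangles

Let $T=[A,B,C]$ be a non-degenerate triangle with $\|A\|\le\|B\|\le\|C\|$. Following [11], $T$ is **nice** if
$$\langle A,B-A\rangle\ge0,\qquad \langle A,C-A\rangle\ge0,\qquad \langle B,C-B\rangle\ge0 .$$
Call a segment **monotone** if its closest point to $O$ is an endpoint.

**Lemma 1.** *A triangle is nice if and only if its three sides are monotone. The closest point to $O$ of a nice triangle is its corner $A$.*

### 3.1 Representing Nicely Swept Sets

We move a segment to its rotated position in two stages. In one stage its inner endpoint *slides* along a circle while its direction stays fixed. In the other it *turns* about that endpoint. This motion sweeps the same set as the rotation.

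**Lemma 2.** *If $S$ is a monotone segment and $0<\beta-\alpha\le\pi/2$, then $S[\alpha,\beta]$ is the union of a truncated strip and a sector with disjoint interiors. Their bounding arcs are centered at $O$ and have angle at most $\pi/2$.*

Expansions are handled one boundary curve at a time.

**Lemma 3.** *(a) If $X$ is compact, then $X^s=X\cup(\partial X)^s$.*

*(b) Let $\gamma$ be a segment, or an arc centered at $O$ of angle at most $\pi/2$. Then $\gamma^s$ is the union of the discs of radius $s$ about its endpoints and a $1$-basic shape of size at most 4.*

**Theorem A.** *Let $T$ be nice and $0<\beta-\alpha\le\pi/2$. Then $T[\alpha,\beta]$ is the union of a triangle, a sector and a truncated strip with disjoint interiors. Its $s$-expansion is the union of their $s$-expansions, and this union has a basic representation of size at most 61.*

### 3.2 Refining a Triangulation into Nice Triangles

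Let $T$ be any triangle, and let $D$ be its closest point to $O$. Cut each side at its own closest point to $O$; a monotone side stays whole. Join $D$ to each resulting segment that is not collinear with $D$. As $T$ is convex, the triangles so formed partition $T$. We call them the **fan** of $T$.

Let $k(T)$ be the number of sides of $T$ that are not monotone. Let $\delta(T)$ be 1 if $O$ is interior to $T$, and 0 otherwise.

**Lemma 4.** *The fan of $T$ consists of exactly $1+k(T)+2\delta(T)$ nice triangles. No partition of $T$ into nice triangles has fewer.*

**Theorem B.** *(i) Every triangulation of an $n$-gon into $n-2$ triangles can be refined into a triangulation with at most $4n-6$ nice triangles.*

*(ii) For every $n\ge3$, there is a triangulated $n$-gon whose refinements into nice triangles all have at least $4n-6$ pieces.*

Lemma 4 shows more: for every triangulation and every position of $O$, the fans form a smallest nice refinement.

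### 3.3 Soft Predicates of Linear Cost

Let $R_0$ be an $m$-gon, and let $r_0$ be the largest norm of its points. A box is $B=B^t\times[\alpha,\beta]$, where $B^t$ is a square with midpoint $m_B$ and circumradius $r_B>0$. Put
$$F(B)=\big(m_B+R_0[\alpha,\beta]\big)^{r_B},\qquad \lambda_B=2r_B+r_0(\beta-\alpha).$$
The set $F(B)$ is the union of the expanded swept sets that [11] tests against each feature. By Theorems A and B, this test costs $O(m)$. The next lemma gives the same bound with no decomposition, for an angular range of any width.

**Lemma 5.** *Let $P$ be a polygon, $f$ a closed segment and $s>0$. Then $f$ meets $(P[\alpha,\beta])^s$ if and only if one of the following holds:*

1. *$\mathrm{Sep}(f,P[\alpha])\le s$;*
2. *$\mathrm{Sep}(f,v[\alpha,\beta])\le s$ for a vertex $v$ of $P$;*
3. *$\mathrm{Sep}(e,w[-\beta,-\alpha])\le s$ for a side $e$ of $P$ and an endpoint $w$ of $f$.*

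Fix any triangulation of $R_0$, nice or not, and place it at the central configuration of $B$. The *core* of a triangle is the set of its points at distance at least $\lambda_B$ from its boundary. It is a triangle, a point or empty. Define
$$\widetilde C(B)=\begin{cases}\text{FREE}&\text{if }F(B)\text{ misses }\Omega,\\ \text{STUCK}&\text{if some core meets }\Omega,\\ \text{MIXED}&\text{otherwise.}\end{cases}$$

Call a STUCK configuration an *exact fit* if the interior of its footprint misses $\Omega$. An example is a peg in a slot of the same width.

**Theorem C.** *The predicate $\widetilde C$ is conservative and $\sqrt2$-effective, and it converges everywhere except at exact fits. It takes $O(m)$ real operations per feature of $\Omega$.*

The predicate of [11] has the same exception, since it answers STUCK only when a whole triangle lies inside $\Omega$. The exception does not affect FREE boxes. As in [11], a resolution-exact planner is obtained by using the predicate in the framework of [7, 8], which we do not reprove.

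## 4. Conclusions

Niceness is a property of the three sides separately. Once this is seen, the bound $4n-6$ and its tightness come from the same count, and the swept sets can be read off circle by circle.

We have not implemented the predicate of Section 3.3, and we claim no practical speedup. The problem posed in [11] of finding a smallest nice partition of a polygon is solved here only when a triangulation is prescribed.

## APPENDIX: Proofs

**Lemma 1** (nice means monotone sides).

*Proof.* The function $t\mapsto\|U+t(V-U)\|^2$ is strictly convex, with derivative $2\langle U,V-U\rangle$ at $t=0$. So if $\|U\|\le\|V\|$, the segment $[U,V]$ is monotone exactly when $\langle U,V-U\rangle\ge0$. In that case the norm increases strictly from $U$ to $V$. Applying this to the three sides gives the first claim.

In a nice triangle, $\langle A,X-A\rangle\ge0$ holds for $X=A,B,C$, and hence for every point $X$ of the triangle. Therefore $\|X\|^2\ge\|A\|^2+\|X-A\|^2$. ∎

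**Lemma 2** (a swept segment is a strip and a sector).

*Proof.* Take $\alpha=0$ and $\beta=\theta$, and let $\rho<R$ be the norms of the endpoints of $S$. For $|u-v|\le\pi/2$, let $S(u,v)$ be the segment that starts at $\rho e^{iu}$, has direction $e^{iv}$, and ends on the circle of radius $R$. Since $S$ is monotone, $S=S(u_0,v_0)$ for some such pair. Its rotations are $S[t]=S(u_0+t,v_0+t)$.

In coordinates whose $x$-axis has direction $e^{iv}$, the segment $S(u,v)$ lies in $x\ge0$ at height $\rho\sin(u-v)$. So for $\rho<r\le R$ it meets the circle of radius $r$ in one point, with polar angle
$$g(u,v)=v+\arcsin\!\Big(\frac{\rho}{r}\sin(u-v)\Big).$$
This angle is non-decreasing in each variable, because
$$\frac{\partial g}{\partial u}=\frac{\rho\cos(u-v)}{\sqrt{r^2-\rho^2\sin^2(u-v)}}\in[0,1),\qquad \frac{\partial g}{\partial v}=1-\frac{\partial g}{\partial u}.$$
Consider any path from $(u_0,v_0)$ to $(u_0+\theta,v_0+\theta)$ that is non-decreasing in both coordinates and keeps $|u-v|\le\pi/2$. Along it, the point on each circle traverses the same arc of angle $\theta$ without turning back. The inner endpoint does so too. Hence every such path sweeps $S[0,\theta]$.

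If $u_0\le v_0$, increase $u$ first and then $v$. Otherwise increase $v$ first and then $u$. In both cases $|u-v|\le\pi/2$ throughout, as $\theta\le\pi/2$. Increasing $u$ changes only the height of the segment, so it sweeps a truncated strip. Increasing $v$ turns the segment about its inner endpoint, so it sweeps a sector. On each circle the two stages cover consecutive parts of an arc of angle $\theta$, which gives the remaining claims. ∎

**Lemma 3** (expansions).

*Proof.* (a) If a point lies outside $X$, its closest points in $X$ lie on $\partial X$.

(b) If $\gamma$ is a segment, take the rectangle of half-width $s$ with axis $\gamma$. If $\gamma$ is an arc of radius $r$, take the part of the wedge at $O$ spanned by $\gamma$ where $r-s\le\|x\|\le r+s$. This shape lies in $\gamma^s$. It contains every point of $\gamma^s$ whose closest point on $\gamma$ is not an endpoint. The two discs contain the rest. ∎

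**Theorem A** (nicely swept sets).

*Proof.* Let $S=[A,C]$, and let $\Gamma$ be a circle about $O$ with radius strictly between $\|A\|$ and $\|C\|$. The norm increases strictly along both boundary paths from $A$ to $C$. So $\Gamma$ crosses $\partial T$ exactly twice, and $\Gamma\cap T$ is an arc with one end $p$ on $S$. Its angle is at most $\pi$, because $O$ is not interior to $T$.

Since $\langle p,C-A\rangle>0$, the counter-clockwise circle $\Gamma$ crosses the directed segment from $A$ to $C$ from right to left. The triangle lies on one side of this segment. So $p$ is the leading end of the arc for every $\Gamma$, or the trailing end for every $\Gamma$.

A rotating arc covers its initial position followed by the path of its leading end. Equally, it covers the path of its trailing end followed by its final position. Thus, in the two cases respectively,
$$T[\alpha,\beta]=T[\alpha]\cup S[\alpha,\beta]\qquad\text{or}\qquad T[\alpha,\beta]=S[\alpha,\beta]\cup T[\beta].$$
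We have checked this on the circles $\Gamma$, and it extends to the two extreme circles by taking closures. The total angle on $\Gamma$ is at most $3\pi/2$, so the two parts have disjoint interiors. Lemma 2 now splits $S[\alpha,\beta]$ into a sector and a truncated strip.

Expansion commutes with unions. By Lemma 3, a piece of size $a$ bounded by $b$ curves has an expansion of size at most $a+5b$. The three pieces give $18+18+25=61$. ∎

**Lemma 4** (the fan is nice and smallest).

*Proof.* Each triangle of the fan has one side on $\partial T$, and this side is monotone by construction. Its other two sides start at $D$ and lie in $T$, so $D$ is their closest point to $O$. By Lemma 1 the triangle is nice.

Mark the corners of $T$, the $k(T)$ cut points inside its sides, and $O$ if it is interior to $T$. In any partition of $T$ into nice triangles, a mark is a corner of every piece containing it:

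- A corner of $T$ is an extreme point of $T$, and hence of the piece.
- A cut point inside a side $e$ would otherwise lie inside a side of the piece contained in $e$. That side would not be monotone.
- The point $O$ is the closest point of the piece, and hence a corner by Lemma 1.

The angles of the pieces therefore add up to $\pi$ over the three corners of $T$, to $\pi$ at each cut point, and to $2\pi$ at an interior $O$. If there are $N$ pieces, then
$$\pi N\ \ge\ \pi+\pi k(T)+2\pi\delta(T),$$
with equality when every corner of every piece is a mark.

The fan has this property. Indeed, either $D=O$ is interior to $T$, or $D$ lies on a side and is the closest point of that side. ∎

**Theorem B** (the bound $4n-6$).

*Proof.* (i) Replace each triangle by its fan. A diagonal is cut only at its own closest point to $O$, so adjacent fans match and form a triangulation. We have $k(T)\le3$ for all triangles, and $\delta(T)=1$ for at most one. By Lemma 4 the number of pieces is
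$$\sum_T\big(1+k(T)+2\delta(T)\big)\ \le\ 4(n-2)+2\ =\ 4n-6 .$$

(ii) Inscribe an equilateral triangle in a circle about $O$. Add $n-3$ more vertices on the circle, and extend the triangle to a triangulation of the convex $n$-gon. The closest point of a chord is its midpoint, so every triangle has $k(T)=3$. The equilateral triangle has $\delta(T)=1$. The sum above is then $4n-6$, and by Lemma 4 no nice refinement is smaller. ∎

**Lemma 5** (first contact).

*Proof.* Rotations preserve distance, so each condition gives $\mathrm{Sep}(f,P[\theta])\le s$ for some $\theta\in[\alpha,\beta]$. Conversely, suppose such a $\theta$ exists and condition 1 fails. By continuity we can choose $\theta$ with $\mathrm{Sep}(f,P[\theta])=s>0$. This distance is attained between $f$ and a side $e[\theta]$. The distance between two disjoint segments in the plane is attained at an endpoint of one of them. An endpoint of $e[\theta]$ gives condition 2, and an endpoint of $f$ gives condition 3. ∎

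**Theorem C** (the soft predicate).

*Proof.* Between the central configuration $c$ of $B$ and any $p\in B$, each point of the robot moves by at most $\lambda_B/2$. The set $F(B)$ contains the footprint at $p$ and lies within distance $\lambda_B$ of it.

*Conservative.* If $F(B)$ misses $\Omega$, so does every footprint over $B$. A point of a core has depth at least $\lambda_B$ in its triangle at $c$, so it is interior to that triangle at every $p\in B$. If this point is in $\Omega$, then $p$ and all nearby configurations collide, and $p$ is STUCK.

*Effective.* The disc of radius $r_B/\sqrt2$ about $m_B$ lies in $B^t$. Hence $F(B/\sqrt2)$ is covered by the footprints over $B$.

*Convergent.* Let $B$ shrink to $p$, so that $\lambda_B\to0$. If $p$ is FREE, its footprint has positive distance from $\Omega$, and eventually $F(B)$ misses $\Omega$. If $p$ is MIXED, conservativeness forces the answer MIXED. If $p$ is STUCK and not an exact fit, the footprint and $\Omega$ share an open set. Some point of $\Omega$ then has depth $d>0$ in one of the triangles at $p$. It lies in a core once $3\lambda_B/2\le d$.

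*Cost.* A connected set misses $\Omega$ exactly when it meets no feature and one of its points lies outside $\Omega$. Locating a point by ray crossing takes $O(1)$ operations per feature, as does testing a core. There are $m-2$ cores.

For $F(B)$, apply Lemma 5 after translating $m_B$ to $O$. Condition 1 takes $O(m)$ operations. Conditions 2 and 3 are $3m$ tests of a segment against an expanded arc. Each takes $O(1)$ operations by Lemma 3(b), after the arc is cut into at most four parts. ∎
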